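\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Isom}{\mathrm{Isom}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Convex projective manifolds and K\"ahler groups]{Convex projective manifolds, K\"ahler groups and complex surfaces}
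\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group dividing an indecomposable properly convex domain of dimension at least three is not the fundamental group of a compact K\"ahler manifold, nor of a smooth quasi-projective variety. This generalises a theorem of Carlson and Toledo on real hyperbolic lattices. More generally, we determine all closed convex projective manifolds whose fundamental group is virtually K\"ahler, or virtually quasi-projective. In dimension four, we also determine those that are virtually homotopy equivalent to a compact complex surface.
\end{abstract}

\maketitle

\section{Introduction}

Serre's problem asks which finitely presented groups are fundamental groups of smooth complex algebraic varieties or of compact K\"ahler manifolds. Here we solve it, up to finite index, for the fundamental groups of closed convex projective manifolds.

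A \emph{properly convex domain} is an open set $\Omega\subset\RP^n$ that is bounded and convex in some affine chart. A discrete group $\Gamma<\PGL_{n+1}(\R)$ \emph{divides} $\Omega$ if it preserves $\Omega$ and $\Omega/\Gamma$ is compact. When $\Gamma$ has no torsion, the quotient is a \emph{closed convex projective manifold}. The convex cone over $\Omega$ is a direct sum of cones that do not split any further. Their projectivisations are the \emph{factors} of $\Omega$, and $\Omega$ is \emph{indecomposable} if there is only one.

A group is \emph{K\"ahler}, \emph{projective} or \emph{quasi-projective} if it is the fundamental group of, respectively, a compact K\"ahler manifold, a smooth complex projective variety, or a smooth complex quasi-projective variety. When applied to groups or varieties, the word ``projective'' always has this complex-algebraic meaning. All three properties pass to subgroups of finite index.

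\subsection{Indecomposable domains}

The basic examples of closed convex projective manifolds are the real hyperbolic ones, for which $\Omega$ is an ellipsoid. Carlson and Toledo \cite{CT} showed that their fundamental groups are not K\"ahler in dimension $n\geq3$. We remove the assumption on the shape of the domain.

\begin{thm}\label{thm:main}
Let $\Gamma$ divide an indecomposable properly convex domain of dimension $n\geq3$. Then $\Gamma$ is neither K\"ahler nor quasi-projective. Moreover, it is not a retract of a projective group, nor a direct factor of a quasi-projective group.
\end{thm}

No strict convexity is assumed. Surface groups show that the bound on $n$ is sharp.

Benoist \cite[Problem 4]{Bq} asked for a proof that lattices in $\PU(2,1)$ do not divide properly convex domains. Riolo, Seppi and Slavich \cite{RSS} recently gave one, for every $\PU(m,1)$ with $m\geq2$, by comparing the characteristic classes of two homotopy equivalent closed manifolds. Theorem \ref{thm:main} replaces these lattices with arbitrary K\"ahler and quasi-projective groups. No such comparison is then available, since the complex manifold need not be aspherical and its dimension is unrelated to $n$.

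\subsection{The classification}

For arbitrary domains, the answer can be read off from the dimensions of the factors.

\begin{thm}\label{thm:class}
Let $\Gamma$ divide a properly convex domain $\Omega\subset\RP^n$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is virtually quasi-projective;
\item every factor of $\Omega$ has dimension $0$ or $2$;
\item $\Gamma$ has a finite-index subgroup isomorphic to $\Lambda\times\Z^{n-2r}$, where $r\geq0$ and $\Lambda$ is a torsion-free cocompact lattice in $\PSL_2(\R)^r$.
\end{enumerate}
Moreover, $\Gamma$ is virtually K\"ahler if and only if these conditions hold and $n$ is even.
\end{thm}

Thus the only K\"ahler groups that occur are, virtually, those of products of a compact quotient of a polydisc with a complex torus.

\subsection{Complex surfaces}

In dimension four we can also treat complex structures that are not K\"ahler.

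\begin{thm}\label{thm:surfaces}
A closed convex projective $4$-manifold is virtually homotopy equivalent to a compact complex surface if and only if it is virtually homotopy equivalent to $\Sigma\times T^2$, with $\Sigma$ a closed orientable surface of positive genus. In particular, if its universal cover is indecomposable, then it has no complex structure.
\end{thm}

\subsection{The proof of Theorem \ref{thm:main}}

Suppose that $\Gamma=\pi_1(X)$ with $X$ smooth and projective. The holonomy $\Gamma\to\SL_{n+1}(\R)$ corresponds to a Higgs bundle $(E,\theta)$ on $X$. The Higgs bundles $(E,t\theta)$ give a path of real characters, whose limit as $t\to0$ is self-dual. By theorems of Koszul \cite{Kos} and Benoist \cite{B3}, dividing a convex domain is an open and closed condition on real representations. Hence the limit still divides a domain, and self-duality forces this domain to be an ellipsoid. So the Hodge theory of $X$ deforms the given convex projective structure to a hyperbolic one, which contradicts the theorem of Carlson and Toledo.

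If $X$ is only quasi-projective, the path still exists by the work of Mochizuki \cite{M1}. Along it, the eigenvalues of the loops around the divisor at infinity approach the unit circle. In a torsion-free dividing group, only the identity has all its eigenvalues on the unit circle. These loops are therefore trivial, and we are back in the projective case.

\subsection{The proofs of Theorems \ref{thm:class} and \ref{thm:surfaces}}

A dividing group is virtually the product of a free abelian group, of groups dividing indecomposable domains, and of irreducible lattices in products of simple Lie groups. We apply the argument above to each factor of the last two kinds. For the lattices, Margulis's rigidity replaces the Koszul--Benoist theorem. Their projections are not discrete, so we also need the extension of the Carlson--Toledo theorem by Delzant and Py \cite{DP}.

Theorem \ref{thm:surfaces} then follows from the classification of surfaces. The surfaces of class VII are handled with the vanishing of the signature of real projective $4$-manifolds, a consequence of results of Avez \cite{A} and Kobayashi \cite{Kob} pointed out in \cite{RSS}.

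\subsection{Related work and questions}

Besides the real and complex hyperbolic cases, two cases of the first assertion of Theorem \ref{thm:main} were known. For $n=3$, it follows from the work of Dimca--Suciu \cite{DS} and Friedl--Suciu \cite{FS} on $3$-manifold groups, together with \cite{B4}. For symmetric domains of higher rank, it follows from the results of Simpson \cite{S2} and Mochizuki \cite[Corollary 1.12]{M1} on rigid lattices in groups that are not of Hodge type. Particular non-symmetric examples, such as those of \cite{Bqi,BV,K}, come with splittings or reflection groups, which are known to be restrictive for K\"ahler groups \cite{GS,Py}. A general dividing group is not known to have any structure of this kind.

The method of deforming a representation of a projective group and restricting it to a retract is Simpson's \cite{S2}. The use of the scaling action to explore a component of real representations goes back to Hitchin \cite{Hi}. The new point is that the Koszul--Benoist theorem can take the place of Simpson's rigidity hypothesis. The representation is allowed to move, but it remains discrete, faithful and cocompact all the way to the limit.

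Our argument leaves the following questions open, for $M$ a closed convex projective manifold of dimension at least three with indecomposable universal cover.
\begin{enumerate}
\item Can a compact K\"ahler manifold map to $M$ with non-zero degree?
\item Can a K\"ahler group surject onto $\pi_1(M)$ with finitely generated kernel?
\end{enumerate}

\subsection*{Structure of the paper}
Section \ref{sec:prel} reduces dividing groups to some elementary ones, which we call blocks. Section \ref{sec:char} studies the real characters of blocks, and Section \ref{sec:higgs} those of quasi-projective groups. Theorems \ref{thm:main} and \ref{thm:class} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:surfaces} in Section \ref{sec:surfaces}. The appendix contains two lemmas of linear algebra.

\section{Preliminaries on dividing groups}\label{sec:prel}

\subsection{Factors and automorphisms}

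Write $\Omega=\PP(C)$, with $C$ an open convex cone in $V=\R^{n+1}$. We identify the group $\Aut(\Omega)$ of projective automorphisms of $\Omega$ with the group of linear maps of determinant $\pm1$ that preserve $C$. It acts properly on $\Omega$, by isometries of the Hilbert metric. A group dividing $\Omega$ is therefore a cocompact lattice in $\Aut(\Omega)$. It is finitely generated and linear, hence virtually torsion free.

Let $C=C_1\oplus\dots\oplus C_k$ be the decomposition into indecomposable cones $C_i\subset V_i$. Set $\Omega_i=\PP(C_i)$ and $n_i=\dim\Omega_i$. Then
\begin{equation}\label{eq:dim}
n=n_1+\dots+n_k+k-1,
\end{equation}
and $n_i\neq1$ because a segment is decomposable. The automorphisms preserving every $V_i$ form a finite-index subgroup
\[
\Aut(\Omega_1)\times\dots\times\Aut(\Omega_k)\times A
\]
of $\Aut(\Omega)$, where $A\cong\R^{k-1}$ acts on each $V_i$ by a positive scalar.

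The next two theorems are also recalled in \cite[Section 3]{RSS}.

\begin{thm}[Vey \cite{Vey}, Benoist \cite{B2}]\label{thm:vey}
If $\Gamma$ divides $\Omega$, then each $\Omega_i$ is divisible and $\Gamma\cap A$ is a lattice in $A$.
\end{thm}

\begin{thm}[Benoist \cite{B2}, Koecher \cite{Koe}, Vinberg \cite{V}]\label{thm:dichotomy}
Let $\Omega\subset\PP(V)$ be divisible and indecomposable, of dimension at least two. Then one of the following holds.
\begin{enumerate}
\item The domain is \emph{symmetric}: it is an ellipsoid, or the projectivised cone of positive definite Hermitian $m\times m$ matrices over the reals, the complex numbers or the quaternions with $m\geq3$, or over the octonions with $m=3$. The group $\Aut(\Omega)^\circ$ is then a non-compact simple Lie group with trivial centre, has finite index in $\Aut(\Omega)$, and acts absolutely irreducibly on $V$.
\item The group $\Aut(\Omega)$ is discrete, and every subgroup of $\SL(V)$ dividing $\Omega$ is Zariski dense in $\SL(V)$.
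\end{enumerate}
\end{thm}

We set $G(\Omega)=\Aut(\Omega)^\circ$ in the first case, and $G(\Omega)=\SL(V)$ in the second.

\subsection{Blocks}

\begin{defn}
A \emph{block} is a torsion-free group $\Delta$ together with a finite non-empty family $(\Omega_i,\rho_i)_{i\in I}$. Here $\Omega_i\subset\PP(V_i)$ is a divisible indecomposable domain of dimension $n_i\geq2$, and $\rho_i\colon\Delta\to\SL(V_i)$ is a representation preserving $\Omega_i$. We require that:
\begin{itemize}
\item the diagonal action of $\Delta$ on $\prod_i\Omega_i$ is properly discontinuous and cocompact;
\item if $|I|\geq2$, then every $\Omega_i$ is symmetric, and the $\rho_i$ embed $\Delta$ as an irreducible lattice in $\prod_i\Aut(\Omega_i)^\circ$.
\end{itemize}
\end{defn}

The diagonal action is free, so a block has cohomological dimension $\sum_i n_i$. A finite-index subgroup of a block is a block.

\begin{lemma}\label{lem:block}
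Let $\Delta$ be a block.
\begin{enumerate}
\item\label{it:dense} Each $\rho_i$ is injective, and the Zariski closure of its image contains $G(\Omega_i)$ with finite index. In particular, $\rho_i$ is absolutely irreducible.
\item\label{it:normal} Every abelian normal subgroup of $\Delta$ is trivial.
\item\label{it:moduli} Let $\delta\in\Delta$. If for each $i$ the eigenvalues of $\rho_i(\delta)$ all have the same modulus, then $\delta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The description of the Zariski closure follows from Theorem \ref{thm:dichotomy} and Borel's density theorem. Injectivity is clear if $|I|=1$. Otherwise, $\ker\rho_i$ is a discrete subgroup of $\prod_{j\neq i}\Aut(\Omega_j)^\circ$. It is normalised by the projection of $\Delta$, which is dense by irreducibility. It is therefore central, hence trivial.

Let $B$ be an abelian normal subgroup of $\Delta$. The identity component of the Zariski closure of $\rho_i(B)$ is a connected abelian normal subgroup of $G(\Omega_i)$, so it is trivial. Hence $B$ is finite, and so trivial.

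For (\ref{it:moduli}), give $\prod_i\Omega_i$ the sum of the Hilbert metrics. The action is free, proper and cocompact, so there is $\varepsilon>0$ such that every non-trivial element moves every point by at least $\varepsilon$. On the other hand, the infimum of the displacement of an automorphism of a properly convex domain is proportional to $\log(\lambda_+/\lambda_-)$, where $\lambda_+$ and $\lambda_-$ are the largest and smallest moduli of its eigenvalues \cite[Proposition 2.1]{CLT}. For $\delta$ this infimum is zero on each $\Omega_i$, and so on the product.
\end{proof}

The following decomposition is essentially known. The step concerning the product of a semisimple group and a discrete group is as in \cite[Appendix A]{RSS}.

\begin{prop}\label{prop:product}
Let $\Gamma$ divide a domain with factors $\Omega_1,\dots,\Omega_k$. Then $\Gamma$ has a finite-index subgroup isomorphic to
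\[
\Delta_1\times\dots\times\Delta_s\times\Z^{k-1},
\]
where the $\Delta_j$ are blocks whose domains are, all together, the factors $\Omega_i$ of positive dimension, each taken once.
\end{prop}

\begin{proof}
We may assume that $\Gamma<H\times A$, where $H=\prod_i\Aut(\Omega_i)$. By Theorem \ref{thm:vey}, the central subgroup $Z=\Gamma\cap A$ is a lattice in $A$. Compose the projection $\Gamma\to A=Z\otimes\R$ with a $\Q$-linear retraction onto $Z\otimes\Q$. We get a homomorphism $f\colon\Gamma\to Z\otimes\Q$ that is the identity on $Z$. Its image is finitely generated, so $f^{-1}(Z)=\ker f\times Z$ has finite index in $\Gamma$. Since $A/Z$ is compact, $\ker f$ projects isomorphically onto a cocompact lattice $L$ in $H$.

Let $G$ be the product of the groups $\Aut(\Omega_i)^\circ$ over the symmetric factors of positive dimension. Let $F$ be the product of the discrete groups $\Aut(\Omega_i)$ over the other factors. Up to finite index, $L<G\times F$. As $G$ is open in $G\times F$, the group $L\cap G$ is a cocompact lattice in $G$. The projection of $L$ to $G$ normalises this lattice, so it is discrete by Borel's density theorem, and contains $L\cap G$ with finite index. It follows that $(L\cap G)\times(L\cap F)$ has finite index in $L$, and then that $L\cap F$ has finite index in $F$.

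Now $L\cap F$ contains a product of finite-index subgroups of the factors of $F$, while $L\cap G$ is virtually a product of irreducible lattices \cite[Theorem 5.22]{Rag}. We conclude by passing to torsion-free subgroups of finite index and determinant one.
\end{proof}

\section{Real characters of blocks}\label{sec:char}

For a finitely generated group $\pi$, let $\calX_N(\pi)$ be the set of characters $\chi_\sigma=\tr\circ\,\sigma$ of the representations $\sigma\colon\pi\to\GL_N(\C)$. We give it the topology of pointwise convergence, which is the usual topology of the character variety. A character determines a semisimple representation up to conjugacy. By Newton's identities, it also determines the characteristic polynomial of each element, in a continuous way.

We call a character $\chi$ \emph{real} if its values are real, and \emph{self-dual} if $\chi(g^{-1})=\chi(g)$ for all $g\in\pi$. A real character need not come from a representation in $\GL_N(\R)$.

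\subsection{Connected families}

For a torsion-free group $\Delta$, let $\calD_N(\Delta)$ be the set of injective representations $\Delta\to\SL_N(\R)$ whose image is discrete and divides a properly convex domain of $\RP^{N-1}$.

\begin{thm}[Koszul \cite{Kos}, Benoist \cite{B3}]\label{thm:KB}
Suppose that $\Delta$ is finitely generated and that all its finite-index subgroups have trivial centre. Then $\calD_N(\Delta)$ is open and closed in $\Hom(\Delta,\SL_N(\R))$.
\end{thm}

See also \cite[Theorem 7.1]{Mq}. We need the following version for characters.

\begin{prop}\label{prop:stay}
Let $\Delta$ be a block, $i\in I$ and $N=n_i+1$. Let $T\subset\calX_N(\Delta)$ be a connected set of real characters that contains $\chi_{\rho_i}$. Then every element of $T$ is the character of a representation $\lambda\rho_i'$, where $\lambda\colon\Delta\to\R_{>0}$ is a homomorphism and $\rho_i'\colon\Delta\to\SL(V_i)$ is as follows:
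\begin{itemize}
\item if $|I|\geq2$, then $\rho'_i=\rho_i$;
\item if $|I|=1$, then $\rho'_i$ belongs to $\calD_N(\Delta)$ and divides an indecomposable domain.
\end{itemize}
In both cases, replacing $\rho_i$ with $\rho'_i$ makes $\Delta$ a block again, with the same $n_i$.
\end{prop}

\begin{proof}
Suppose that $|I|\geq2$. Then $\Delta$ is an irreducible lattice of higher rank, so its first cohomology vanishes with coefficients in any finite-dimensional complex representation \cite[Chapter IX, \S\S5--6]{Mar}. By Weil's criterion \cite{W}, every conjugacy class in the affine variety $\Hom(\Delta,\GL_N(\C))$ is open. Hence $\calX_N(\Delta)$ is finite, and $T$ is a single point.

Suppose now that $|I|=1$. The determinant of a given element of $\Delta$ is a continuous, real, non-vanishing function on $T$, equal to $1$ at $\chi_{\rho_i}$. It is therefore positive. Dividing by its $N$-th root $\lambda$, we may assume that $T$ lies in the set $\calX'$ of real characters of determinant one. We claim that the characters of the elements of $\calD=\calD_N(\Delta)$ form an open and closed subset of $\calX'$.

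By Lemma \ref{lem:block}--(\ref{it:normal}), the finite-index subgroups of $\Delta$ have trivial centre. So Theorem \ref{thm:KB} applies, and by Theorem \ref{thm:vey} every $\rho\in\calD$ divides an indecomposable domain. In particular, $\rho$ is absolutely irreducible.

If a sequence $\chi_j\in\calX'$ converges to $\chi_\rho$ with $\rho\in\calD$, Lemma \ref{lem:lift} gives, for large $j$, real representations with character $\chi_j$ that converge to $\rho$. They eventually belong to $\calD$, since $\calD$ is open. If the characters of a sequence in $\calD$ converge, Lemma \ref{lem:compact} gives a subsequence that converges after conjugation in $\GL_N(\R)$. Its limit belongs to $\calD$, since $\calD$ is closed and invariant under conjugation. This proves the claim, and the proposition follows because $T$ is connected.
\end{proof}

\subsection{Self-dual characters}

\begin{lemma}\label{lem:selfdual}
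Let $\Delta$ be a block. If $\chi_{\rho_i}$ is self-dual, then $\Omega_i$ is an ellipsoid.
\end{lemma}

\begin{proof}
The identity $\tr g=\tr g^{-1}$ is algebraic, so it holds on $G(\Omega_i)$ by Lemma \ref{lem:block}--(\ref{it:dense}). Set $N=n_i+1\geq3$. The identity fails for $\diag(s^{N-1},s^{-1},\dots,s^{-1})\in\SL_N(\R)$ when $s$ is large. Hence $\Omega_i$ is symmetric.

Suppose that $V_i$ is a space of Hermitian $m\times m$ matrices with $m\geq3$. Let $a=\diag(s^{m-1},s^{-1},\dots,s^{-1})$ with $s>1$. The map $g\colon x\mapsto axa$ belongs to $G(\Omega_i)$, and its eigenvalues are $s^{2(m-1)}$, $s^{m-2}$ and $s^{-2}$. Thus $\tr g\geq s^4$ and $\tr g^{-1}\leq Ns^2$, so the identity fails again for large $s$. Only the ellipsoid remains.
\end{proof}

\section{Real characters of quasi-projective groups}\label{sec:higgs}

Let $X$ be a smooth connected complex projective variety with a fixed polarisation. Let $D\subset X$ be a simple normal crossing divisor, possibly empty, and set $U=X\smallsetminus D$. Every smooth connected quasi-projective variety has this form. A \emph{meridian} is an element of $\pi_1(U)$ freely homotopic to the boundary of a small holomorphic disc transverse to $D$ at a smooth point. The meridians generate the kernel of the surjection $\pi_1(U)\to\pi_1(X)$.

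\subsection{Scaling the Higgs field}

A Hermitian metric $h$ on a flat complex vector bundle $\mathcal V$ over $U$ splits the flat connection as $\nabla+\Psi$, with $\nabla$ unitary and $\Psi$ a self-adjoint $1$-form. The metric is \emph{pluriharmonic} if $E=(\mathcal V,\nabla^{0,1})$ and $\theta=\Psi^{1,0}$ form a Higgs bundle. If it is also tame along $D$, the growth rates of holomorphic sections define a filtered Higgs bundle $(E_*,\theta)$ on $(X,D)$, to which $h$ is said to be \emph{adapted}. A tame metric is \emph{pure imaginary} if the residues of $\theta$ have purely imaginary eigenvalues. We refer to \cite{M1} for these notions, which are vacuous when $D$ is empty. We will use only the following facts.

\begin{thm}[Corlette, Jost--Zuo, Mochizuki, Simpson]\label{thm:hodge}
Let $\mathcal V$ be a semisimple flat bundle of rank $N$ on $U$.
\begin{enumerate}
\item\label{it:h1} The bundle $\mathcal V$ has a tame pure imaginary pluriharmonic metric, unique up to flat automorphisms \cite{Cor,JZ,M2}. The associated $(E_*,\theta)$ is polystable with trivial characteristic numbers. Conversely, every filtered Higgs bundle with these properties has an adapted pluriharmonic metric, unique up to automorphisms, and so determines a flat bundle up to isomorphism \cite[Theorem 1.4]{M1}. These constructions are compatible with duals.
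\item\label{it:h2} For $t\in(0,1]$, let $\chi_t\in\calX_N(\pi_1(U))$ be the character of the flat bundle determined by $(E_*,t\theta)$. The path $t\mapsto\chi_t$ is continuous and has relatively compact image \cite[Proposition 1.9]{M1}.
\item\label{it:h3} For a tame harmonic bundle on a punctured curve, the eigenvalues of the monodromy around a puncture have moduli $\exp(c\operatorname{Im}\alpha)$. Here $\alpha$ runs over the eigenvalues of the residue of the Higgs field, and $c$ is a universal real constant \cite[Synopsis]{S1}.
\item\label{it:h4} Suppose that $D$ is empty. Then the correspondence is a homeomorphism between $\calX_N(\pi_1(X))$ and the moduli space of polystable Higgs bundles with vanishing Chern classes. In this moduli space, $(E,t\theta)$ converges as $t\to0$ to a point fixed by the scaling action of $\C^*$ \cite[Theorems 6.11 and 7.18]{S3}.
\end{enumerate}
\end{thm}

\subsection{The path stays real}

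\begin{prop}\label{prop:path}
Let $\chi\in\calX_N(\pi_1(U))$ be real. There is a connected set of real characters that contains $\chi$ and a character $\chi_0$ with the following properties:
\begin{enumerate}
\item\label{it:p1} for $\chi_0$, all eigenvalues of all meridians have modulus one;
\item\label{it:p2} if $D$ is empty, then $\chi_0$ is self-dual.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first any flat bundle $\mathcal V$ with a tame pluriharmonic metric $h$. The dual bundle $\mathcal V^\vee$ has flat connection $\nabla^\vee-\Psi^{T}$. The metric identifies the conjugate bundle $\overline{\mathcal V}$ with $\mathcal V^\vee$ as a smooth complex bundle. This identification carries $\overline\nabla$ to $\nabla^\vee$ because $\nabla$ is unitary, and $\overline\Psi$ to $\Psi^T$ because $\Psi$ is self-adjoint. The associated filtered Higgs bundles are therefore
\begin{equation}\label{eq:conj}
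(E_*^\vee,-\theta^T)\ \text{ for }\mathcal V^\vee,\qquad (E_*^\vee,\theta^T)\ \text{ for }\overline{\mathcal V}.
\end{equation}

Now let $\mathcal V$ be the semisimple flat bundle with character $\chi$, with the metric of Theorem \ref{thm:hodge}--(\ref{it:h1}). By \eqref{eq:conj}, the conjugate metric on $\overline{\mathcal V}$ is also tame and pure imaginary. Since $\chi$ is real, $\overline{\mathcal V}\cong\mathcal V$, and uniqueness gives $(E_*^\vee,\theta^T)\cong(E_*,\theta)$. The same isomorphism gives
\[
(E_*^\vee,t\theta^T)\cong(E_*,t\theta)\qquad\text{for all }t\in(0,1].
\]
The right-hand side determines a flat bundle with character $\chi_t$. By \eqref{eq:conj}, the left-hand side determines its conjugate. Hence $\chi_t$ is real.

The closure of $\{\chi_t\}_{t\in(0,1]}$ is thus a connected set of real characters, and it contains $\chi_1=\chi$. By Theorem \ref{thm:hodge}--(\ref{it:h2}), it also contains a limit $\chi_0=\lim\chi_{t_j}$ with $t_j\to0$.

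Choose a smooth curve in $X$ that is transverse to $D$ and meets all its components. The eigenvalues of the residues of $t\theta$ along this curve are $t$ times those of $\theta$. By Theorem \ref{thm:hodge}--(\ref{it:h3}), the logarithms of the moduli of the eigenvalues of a meridian for $\chi_t$ are $t$ times those for $\chi$. This proves (\ref{it:p1}).

If $D$ is empty, Theorem \ref{thm:hodge}--(\ref{it:h4}) shows that the Higgs bundle $(E_0,\theta_0)$ of $\chi_0$ is isomorphic to $(E_0,-\theta_0)$. By \eqref{eq:conj}, the dual and the conjugate of the corresponding flat bundle are isomorphic. So $\chi_0(g^{-1})=\overline{\chi_0(g)}=\chi_0(g)$ for all $g$.
\end{proof}

\section{K\"ahler and quasi-projective groups}\label{sec:proofs}

\subsection{The projective case}

The following result is due to Carlson and Toledo when the image is discrete.

\begin{thm}[Carlson--Toledo \cite{CT}, Delzant--Py {\cite[Corollary 1]{DP}}]\label{thm:DP}
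Let $\pi$ be a K\"ahler group and $m\geq3$. Let $\pi\to\Isom(\mathbb H^m)$ be a homomorphism such that the Zariski closure of the image contains the identity component. Then it factors through a homomorphism from $\pi$ onto a cocompact Fuchsian group.
\end{thm}

\begin{prop}\label{prop:projective}
If a block $\Delta$ is a retract of a projective group, then $n_i=2$ for all $i\in I$.
\end{prop}

\begin{proof}
Let $\pi$ be a projective group containing $\Delta$, and $\varphi\colon\pi\to\Delta$ a retraction. Fix $i\in I$ and set $N=n_i+1$. Apply Proposition \ref{prop:path} to the character of $\rho_i\circ\varphi$, and restrict all characters to $\Delta$. We obtain a connected set of real characters of $\Delta$ that contains $\chi_{\rho_i}$ and a self-dual character.

The latter is the character of a representation $\lambda\rho_i'$ as in Proposition \ref{prop:stay}. Comparing determinants with the dual gives $\lambda^N=\lambda^{-N}$, so $\lambda=1$. By Lemma \ref{lem:selfdual}, the representation $\rho_i'$ preserves an ellipsoid. Since $\Delta$ is torsion free, Lemma \ref{lem:block}--(\ref{it:dense}) shows that $\rho_i'$ induces an injective homomorphism
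\[
\tau\colon\Delta\to\Isom(\mathbb H^{n_i}),
\]
and that the Zariski closure of its image contains the identity component.

Suppose that $n_i\geq3$. By Theorem \ref{thm:DP}, the homomorphism $\tau\circ\varphi$ factors through a Fuchsian group. Its restriction to $\Delta$ is injective, so $\Delta$ is isomorphic to a torsion-free Fuchsian group, and has cohomological dimension at most two. This is impossible, since that dimension is at least $n_i$.
\end{proof}

\subsection{Filling in the divisor}

\begin{prop}\label{prop:fill}
If a block $\Delta$ is a direct factor of a quasi-projective group, then it is a direct factor of a projective group.
\end{prop}

\begin{proof}
Let $\pi_1(U)=\Delta\times\Delta'$, with $U=X\smallsetminus D$ as in Section \ref{sec:higgs}, and let $(\delta,\delta')$ be a meridian. We claim that $\delta=1$.

Fix $i\in I$, and extend $\rho_i$ trivially to $\Delta'$. Apply Proposition \ref{prop:path} to its character, and let $\sigma$ be a complex representation of $\pi_1(U)$ with character $\chi_0$. By Proposition \ref{prop:stay}, the restriction of $\sigma$ to $\Delta$ has the same character as some $\lambda\rho_i'$. The latter is absolutely irreducible, so the two representations are conjugate. By Schur's lemma, $\sigma(\Delta')$ consists of scalars. Hence $\sigma(\delta,\delta')$ is conjugate to a scalar multiple of $\rho_i'(\delta)$. By Proposition \ref{prop:path}--(\ref{it:p1}), the eigenvalues of $\rho_i'(\delta)$ all have the same modulus.

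This holds for every $i\in I$, and the representations $\rho_i'$ make $\Delta$ a block. So $\delta=1$ by Lemma \ref{lem:block}--(\ref{it:moduli}), as claimed. The kernel $K$ of $\pi_1(U)\to\pi_1(X)$ is therefore contained in $\Delta'$, and $\pi_1(X)=\Delta\times(\Delta'/K)$.
\end{proof}

\subsection{Conclusion of the proofs}

To pass from projective to K\"ahler groups, we use that \emph{every linear K\"ahler group is projective}. This is a theorem of Claudon \cite{Cl}. The version up to finite index, which would be enough here, is due to Campana, Claudon and Eyssidieux \cite{CCE}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gamma$ has a finite-index subgroup $\Delta$ that is a block with a single domain, of dimension $n\geq3$. If $\varphi\colon\pi\to\Gamma$ is a retraction from a projective group, then the projective group $\varphi^{-1}(\Delta)$ retracts onto $\Delta$. This contradicts Proposition \ref{prop:projective}. If $\Gamma\times\Gamma'$ is quasi-projective, so is $\Delta\times\Gamma'$. This contradicts Propositions \ref{prop:fill} and \ref{prop:projective}. In particular, $\Gamma$ is not quasi-projective. Being linear, it is not K\"ahler either.
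\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume (1). Applying Proposition \ref{prop:product} to a quasi-projective subgroup of finite index, we get a quasi-projective group $\Delta_1\times\dots\times\Delta_s\times\Z^{k-1}$. By Propositions \ref{prop:fill} and \ref{prop:projective}, all the domains of all the blocks have dimension two. This is (2).

Assume (2), and let $r$ be the number of two-dimensional factors. Then $k-1=n-2r$ by \eqref{eq:dim}. Consider the blocks given by Proposition \ref{prop:product}. A block with one domain is the fundamental group of a closed aspherical surface, and it is not virtually abelian. So it is virtually isomorphic to a cocompact lattice in $\PSL_2(\R)$. The domains of any other block are symmetric and two-dimensional, hence ellipses. Such a block is a cocompact lattice in a power of $\PSL_2(\R)$. This gives (3).

Assume (3). The quotient $Y$ of the polydisc by $\Lambda$ is a smooth projective variety, by Kodaira's embedding theorem. The group $\Lambda\times\Z^{n-2r}$ is the fundamental group of $Y\times(\C^*)^{n-2r}$, which gives (1). If $n$ is even, it is also the fundamental group of the product of $Y$ with $(n-2r)/2$ elliptic curves, so $\Gamma$ is virtually K\"ahler.

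Finally, let $\Gamma_0<\Gamma$ be a K\"ahler subgroup of finite index. It is linear, hence projective, so (1) holds. Applying (3) to $\Gamma_0$, we get a K\"ahler group of the form $\pi_1(Y)\times\Z^{n-2r}$, with $Y$ as above. Both $b_1(Y)$ and $b_1(Y)+n-2r$ are even, and therefore so is $n$.
\end{proof}

\section{Complex surfaces}\label{sec:surfaces}

The rational Pontryagin classes of a manifold with a real projective structure vanish \cite{A,Kob}. By Hirzebruch's theorem, a closed oriented convex projective $4$-manifold has signature zero; see \cite[Corollary 2.2]{RSS}. We refer to \cite{BHPV} for the standard facts on compact complex surfaces used below.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
One implication is clear, because $\Sigma\times T^2$ has a complex structure. For the other, we may assume that $M=\Omega/\Gamma$ is homotopy equivalent to a compact complex surface $S$.

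By \eqref{eq:dim}, at most one factor of $\Omega$ has positive dimension. So, by Proposition \ref{prop:product}, the group $\Gamma$ is virtually $\Z^4$ or $\Delta\times\Z^{4-j}$, where $\Delta$ is a block with one domain, of dimension $j\in\{2,3,4\}$. In the first case, and in the second when $j=2$, the conclusion holds because $M$ is aspherical. We therefore assume that $j\geq3$, which includes the indecomposable case, and look for a contradiction.

By Theorem \ref{thm:class}, the surface $S$ is not K\"ahler, so $b_1(S)$ is odd. It is minimal, since it is aspherical. By the Enriques--Kodaira classification, $S$ is elliptic or of class VII.

If $S$ is elliptic, there is an exact sequence
\[
\Z^2\longrightarrow\Gamma\longrightarrow\pi_1^{\mathrm{orb}}(B)\longrightarrow1,
\]
where $B$ is a closed $2$-orbifold. The image of $\Z^2$ meets $\Delta$ in an abelian normal subgroup, which is trivial by Lemma \ref{lem:block}--(\ref{it:normal}). So the torsion-free group $\Delta$ embeds in $\pi_1^{\mathrm{orb}}(B)$, and has cohomological dimension at most two. This contradicts $j\geq3$.

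If $S$ is of class VII, its intersection form is negative definite. Its signature is zero, so $b_2(S)=0$. By Bogomolov's theorem \cite{LYZ,Te}, the surface $S$ is then a Hopf or an Inoue surface. In both cases $\Gamma$ is virtually solvable. A finite-index subgroup of $\Delta$ then has a non-trivial abelian normal subgroup, which contradicts Lemma \ref{lem:block}--(\ref{it:normal}).
\end{proof}

\appendix

\section{From characters to representations}

We prove two elementary lemmas used in Proposition \ref{prop:stay}. Both are standard in invariant theory. Let $\Delta$ be a finitely generated group. We extend representations and characters linearly to the group algebra $\R[\Delta]$.

\begin{lemma}\label{lem:lift}
Let $\rho\colon\Delta\to\GL_N(\R)$ be absolutely irreducible, and let $\chi_j\in\calX_N(\Delta)$ be real characters converging to $\chi_\rho$. For large $j$, there are representations $\rho_j\colon\Delta\to\GL_N(\R)$ with character $\chi_j$, such that $\rho_j\to\rho$.
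\end{lemma}

\begin{proof}
By Burnside's theorem, $\rho(\R[\Delta])$ is the algebra of all real $N\times N$ matrices. Choose $a,u_r,w_r\in\R[\Delta]$, for $1\leq r\leq N$, such that
\[
\rho(a)=\diag(1,\dots,N),\qquad\rho(u_r)=E_{1r},\qquad\rho(w_r)=E_{r1},
\]
where the $E_{rs}$ are the matrix units. Let $\sigma_j$ be a complex representation with character $\chi_j$.

The characteristic polynomial of $\sigma_j(a)$ is real and converges to that of $\rho(a)$. For large $j$, it therefore has $N$ simple real roots, converging to $1,\dots,N$. Let $p_j$ be the real polynomial of degree less than $N$ with value $1$ at the first root and $0$ at the others. The elements $e_j=p_j(a)\in\R[\Delta]$ are supported in a fixed finite set, and converge to an element $e$ with $\rho(e)=E_{11}$. Moreover, $\sigma_j(e_j)$ has rank one, so it equals $v_j\otimes f_j$ for a vector $v_j$ and a linear form $f_j$.

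For $g\in\Delta$, consider the real matrix $M_j(g)$ with entries
\[
M_j(g)_{rs}=\chi_j(u_r\,g\,w_s\,e_j)=f_j\bigl(\sigma_j(u_r)\sigma_j(g)\sigma_j(w_s)v_j\bigr).
\]
The first expression shows that $M_j(g)_{rs}$ converges to $\tr(E_{1r}\rho(g)E_{s1}E_{11})=\rho(g)_{rs}$. The second shows that $M_j(g)=P_j\sigma_j(g)Q_j$, for square matrices $P_j$ and $Q_j$ independent of $g$. These are invertible for large $j$, because $M_j(1)$ converges to the identity. Then
\[
\rho_j(g)=M_j(1)^{-1}M_j(g)=Q_j^{-1}\sigma_j(g)Q_j
\]
defines a real representation with character $\chi_j$, and $\rho_j\to\rho$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\rho_j\colon\Delta\to\GL_N(\R)$ be representations whose characters converge. After conjugating each $\rho_j$ in $\GL_N(\R)$, a subsequence converges to a representation.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set $S$, and let $F(\rho)=\sum_{s\in S}\|\rho(s)\|$, using the operator norm. Then $F\geq1$, because $S$ is symmetric. Conjugate $\rho_j$ so that $F(\rho_j)$ is at most twice the infimum of $F$ on its conjugacy class. It suffices to show that $F(\rho_j)$ is bounded.

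If not, pass to a subsequence along which $F(\rho_j)\to\infty$ and each $\rho_j(s)/F(\rho_j)$ converges to a matrix $A_s$. Since the characters converge, every non-empty product of the matrices $A_s$ has trace zero. The real algebra spanned by these products thus consists of nilpotent matrices, and is strictly upper triangular in some basis. So there is $g\in\GL_N(\R)$ with $\sum_s\|gA_sg^{-1}\|<1/2$. For large $j$ we get $F(g\rho_jg^{-1})<F(\rho_j)/2$, which contradicts the choice of $\rho_j$.
\end{proof}

\end{document}
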